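\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\I{{\bf I}}
\def\F{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\sL{\mathsf{L}}
\def\sR{\mathsf{R}}
\def\sU{\mathsf{U}}
\def\sD{\mathsf{D}}
\def\so{\mathsf{o}}
\def\sn{\mathsf{n}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\satu}{satu}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\slack}{slack}

\title{Inversion sequences avoiding triples of patterns\\ and longer patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan and Lin showed that pairs of patterns of length $3$ fall into $48$ Wilf classes on inversion sequences. We prove that triples fall into exactly $137$ classes, by establishing the two equivalences left open by Callan, Jel\'inek and Mansour. The harder one comes from a bijection through decorated plane forests. We also extend two equivalences of Yan and Lin to patterns of every length. This proves the conjecture $3012\sim3201$ of Hong and Li, so that the patterns of length $4$ form exactly $64$ classes. Finally, we give explicit generating functions for the pair $(011,201)$ and the triple $(100,110,201)$, determine their growth rates, and show that neither is D-finite.
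\end{abstract}

\section{Introduction}

Let $\I_n$ be the set of \emph{inversion sequences} of length $n$, that is, of integer sequences $e=(e_1,\ldots,e_n)$ with $0\le e_i<i$. The Lehmer code identifies them with the permutations of $\{1,\ldots,n\}$. A \emph{pattern} is a word whose set of letters is $\{0,1,\ldots,m\}$ for some $m$. There are $13$ patterns of length $3$ and $75$ of length $4$. A sequence \emph{contains} a pattern if it has a subsequence order isomorphic to it, and \emph{avoids} it otherwise. For a set $\Pi$ of patterns, $\I_n(\Pi)$ consists of the members of $\I_n$ avoiding all of $\Pi$. We write $\Pi\sim\Pi'$, and call the two sets \emph{Wilf-equivalent}, if $|\I_n(\Pi)|=|\I_n(\Pi')|$ for all $n$.

Single patterns of length $3$ were first studied by Corteel, Martinez, Savage and Weselcouch~\cite{cor} and by Mansour and Shattuck~\cite{mash}, and triples of relations by Martinez and Savage~\cite{ms}. Yan and Lin~\cite{yl} classified the pairs into $48$ Wilf classes, and Testart~\cite{tes} finished their enumeration. For quadruples, Callan and Mansour~\cite{cm} left three equivalences open. One was proved by Asinowski and Polley~\cite{ap}, together with the conjecture $(011,201)\sim(010,100,120,210)$ of Yan and Lin. The other two were recently proved by Ma, Mansour and Zhang~\cite{mmz}, so there are $212$ classes of quadruples. Sets of five or more patterns are treated in~\cite{web}.

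Two classifications have remained unfinished. For triples, Callan, Jel\'inek and Mansour~\cite{cjm} proved that the number of classes is $137$, $138$ or $139$, and that it is $137$ provided that
\begin{equation}\label{eq:cjm}
(021,100,101)\sim(101,102,110)\quad\text{and}\quad(100,110,201)\sim(100,120,210).
\end{equation}
For single patterns of length $4$, Hong and Li~\cite{hl} decided every case except $3012\sim3201$, which they conjectured.

This paper finishes both. The equivalences~\eqref{eq:cjm} are proved in Sections~\ref{sec:central} and~\ref{sec:forest}. In Section~\ref{sec:gf} we solve the second of these classes along with the class of $(011,201)$, the only entry marked open in~\cite[Table~1]{yl}. Section~\ref{sec:wilf} gives equivalences for patterns of arbitrary length and states the two classifications. Table~\ref{tab} lists the enumerative results. As in~\cite{yl}, a class is named after its number $a_8$ of sequences of length $8$.

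\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
Patterns $\Pi$ & $a_n=|\I_n(\Pi)|$ & Section & OEIS & $a_8$, class\\
\hline
$(021,100,101)$ & $\binom{2n-2}{n-1}$ & \ref{sec:central} & A000984 & 3432,A\\
$(101,102,110)$ & $\binom{2n-2}{n-1}$ & \ref{sec:central} & A000984 & 3432,B\\
$(100,120,210)$ & not D-finite, growth rate $27/4$ & \ref{sec:forest}, \ref{sec:gf} & A279569 & 9763,A\\
$(100,110,201)$ & not D-finite, growth rate $27/4$ & \ref{sec:forest}, \ref{sec:gf} & A279569 & 9763,B\\
$(011,201)$, $(011,210)$ & not D-finite, growth rate $3+2\sqrt2$ & \ref{sec:gf} & A279555 & 3091\\
\hline
\end{tabular}
\caption{The classes enumerated in this paper.}\label{tab}
\end{table}

\subsection*{Statistics on inversion sequences}
A \emph{record} is an entry larger than all earlier ones. For $e\in\I_n$ we use:
\begin{itemize}
\item $\zero(e)$, the number of zeros, and $\rec(e)$, the number of records;
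\item $\dist(e)$, the number of distinct positive values, and $\rep(e)=n-\dist(e)$;
\item $\satu(e)$, the number of \emph{saturated} entries $e_i=i-1$;
\item $\slack(e)=n-\max e$, the number of values above $\max e$ that may be appended to $e$.
\end{itemize}

\subsection*{Notations}
Dyck paths are words in $\sU$ and $\sD$. The Catalan numbers are $C_n$, and their generating function $C=C(x)$ satisfies $xC^2=C-1$. We put $(z;q)_\infty=\prod_{k\ge0}(1-zq^k)$. A power series is \emph{D-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients.

\section{Classes 3432(A,B): Central binomial coefficients}\label{sec:central}

\begin{theorem}\label{thm:central}
For $n\ge1$, we have $|\I_n(021,100,101)|=|\I_n(101,102,110)|=\binom{2n-2}{n-1}$.
\end{theorem}

\begin{proof}
\textbf{The triple $(021,100,101)$.}
An inversion sequence avoids $021$ exactly when its positive entries weakly increase. Such a sequence also avoids $100$ and $101$ exactly when at most one zero comes after the first positive entry, and this zero does not lie between two equal positive entries. If that zero exists, replace it by the entry just before it. The result is a weakly increasing inversion sequence with a marked maximal run of equal positive entries, of length at least $2$. The step is undone by turning the last entry of the marked run into $0$.

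Weakly increasing inversion sequences correspond to Dyck paths of semilength $n$, with maximal runs of equal entries corresponding to maximal runs of $\sU$'s. So we must count all Dyck paths, together with all Dyck paths with a marked factor $\sU\sU\sD$ that does not end the first run of $\sU$'s. Equivalently, we count the $C_{n-1}$ paths beginning with $\sU\sD$, together with all paths with any marked factor $\sU\sU\sD$. Contracting the marked factor to $\sU$ gives a path of semilength $n-1$ with a marked $\sU$. The total is $C_{n-1}+(n-1)C_{n-1}=\binom{2n-2}{n-1}$.

\smallskip
\textbf{The triple $(101,102,110)$.}
We grow sequences on the left, as in~\cite{cor,yl,tes2}. The \emph{parent} of $e\in\I_{n+1}$ is obtained by deleting $e_1$ and lowering each positive entry by $1$. The children of $d\in\I_n$ arise by raising the positive entries, changing some zeros to ones, and prepending $0$. Each of the three patterns starts with $1$ and has a single letter $0$. Hence $e$ avoids them if and only if its parent does and $e$ has no subsequence $(1,1,0)$ or $(1,0,b)$ with $b\ge1$. The last condition says that one of the following holds:
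\begin{itemize}
\item no $1$ precedes a $0$;
\item there is exactly one $1$, and the zeros after it form a nonempty suffix of $e$.
\end{itemize}

Give an avoider $d$ the pair $(z,y)$, where $z=\zero(d)$ and $y$ is the length of its longest suffix of zeros. If $d$ has a positive entry, then $y<z$, and its avoiding children have the pairs
\[
(z',0)\ \ (1\le z'\le z),\qquad (z,y')\ \ (1\le y'\le y),\qquad (z+1,y).
\]
With the label $k=z+y+1$, these children have the labels $2,3,\ldots,k+1$. Let $T_k$ count a node of label $k$ and its descendants by depth. Then $T_k=1+x\sum_{l=2}^{k+1}T_l$. This system has a unique solution, and $T_k=C^k$ satisfies it because $xC^2=C-1$.

If $d$ consists of $z$ zeros, its children with a positive entry have the pairs $(z',0)$ for $1\le z'\le z$ and $(z,y')$ for $1\le y'<z$. Their labels are $2,\ldots,2z$. Therefore
\[
\sum_{n\ge1}|\I_n(101,102,110)|x^n=\sum_{z\ge1}x^z\Bigl(1+x\sum_{l=2}^{2z}C^l\Bigr)=\sum_{z\ge1}x^zC^{2z-1}=\frac{xC}{1-xC^2}=\frac{x}{\sqrt{1-4x}}.\qedhere
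\]
\end{proof}

\section{Classes 9763(A,B): A bijection through decorated forests}\label{sec:forest}

\begin{theorem}\label{thm:bij}
There is a bijection $e\mapsto f$ from $\I_n(100,110,201)$ to $\I_n(100,120,210)$ such that
\[
(\rep,\satu,\slack)(e)=(\rec,\slack,\satu)(f).
\]
\end{theorem}

A \emph{plane forest} is a sequence of plane trees, whose roots we regard as siblings. The \emph{right spine} of a vertex $v$ is the path from $v$ to a leaf that always moves to the last child. Let $\rho(v)$ be its number of edges. The \emph{left spine} and its number of edges $\lambda(v)$ are defined with first children. A \emph{gap} is a pair $(a,b)$ of consecutive siblings, with $a$ to the left of $b$. A \emph{decorated forest} is a plane forest in which each gap $(a,b)$ carries a word made of
\[
\rho(a)\text{ letters }\sL\quad\text{and}\quad\lambda(b)+1\text{ letters }\sR.
\]
Let $\F_n$ be the set of decorated forests with $n$ vertices. For $F\in\F_n$, let $g(F)$ be its number of gaps, $p(F)$ its number of trees, and $h(F)$ the number of vertices on the left spine of its first root.

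With $\lambda(b)$ letters $\sR$ in place of $\lambda(b)+1$, these objects would encode the $\top$-avoiding rectangulations of Asinowski and Polley~\cite{ap}. The plan of reading one such object in two ways is theirs. What is added here is the extra letter, which accounts for the reuse of old values on both sides. We deduce Theorem~\ref{thm:bij} from one bijection for each triple.

\subsection{Pattern triple $(100,120,210)$}

Cut $f\in\I_n$ before each of its records $0=M_0<M_1<\cdots<M_s$:
\[
f=0^{t_0+1}\,M_1w_1\,M_2w_2\cdots M_sw_s.
\]
We call $M_iw_i$ the $i$-th \emph{block}, and put $j_i=M_i-M_{i-1}$ and $t_i=|w_i|$. The \emph{outline} of $f$ is
\[
\sU^{t_0+1}\,\sD^{j_1}\sU^{t_1+1}\cdots\sD^{j_s}\sU^{t_s+1}\,\sD^{\,n-M_s}.
\]
The inequalities $f_i<i$ need only be checked at the records, where they say that the outline is a Dyck path.

\begin{lemma}\label{lem:block}
The sequence $f$ avoids $(100,120,210)$ if and only if, for every $i\ge1$, the letters of $w_i$ lie in $[M_{i-1},M_i]$ and those smaller than $M_i$ strictly increase. In that case $f$ also avoids $010$ if and only if no $w_i$ contains $M_{i-1}$. For a given outline, the number of choices for $w_i$ is
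\begin{equation}\label{eq:weight}
\binom{t_i+j_i-1+r}{t_i},
\end{equation}
where $r=1$ for $(100,120,210)$ and $r=0$ for $(010,100,120,210)$.
\end{lemma}

\begin{proof}
The conditions are necessary, as one sees from occurrences that begin with $M_{i-1}M_i$ or with $M_i$. Conversely, assume them. In an occurrence of $100$, $120$ or $210$, the first letter exceeds the last. If the last letter is in block $i$, it is at least $M_{i-1}$, so the whole occurrence lies in block $i$. It then contains two letters smaller than $M_i$ in weakly decreasing order, which is impossible. The claim about $010$ follows because a value strictly between $M_{i-1}$ and $M_i$ occurs at most once in $f$.

For the count, take a weakly increasing word of length $t_i$ on the $j_i+r$ allowed letters, and replace each letter that equals its successor by $M_i$. This is a bijection onto the choices for $w_i$. Its inverse replaces each $M_i$ by the next smaller letter to its right, when there is one.
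\end{proof}

\begin{lemma}\label{lem:A}
There is a bijection $F\mapsto f$ from $\F_n$ to $\I_n(100,120,210)$ with
$(g+1,h,p)(F)=(\rec,\slack,\satu)(f)$.
\end{lemma}

\begin{proof}
Traverse the forest depth first from right to left, writing $\sU$ on entering a vertex and $\sD$ on leaving it for good. This is a bijection from plane forests to Dyck paths, and we take the path as the outline of $f$. A gap $(a,b)$ corresponds to a valley whose two maximal runs are $\sD^{\lambda(b)+1}\sU^{\rho(a)+1}$. So the gap belonging to block $i$ carries a word with $t_i$ letters $\sL$ and $j_i$ letters $\sR$. For each $\sL$, write $M_{i-1}$ plus the number of $\sR$'s before it. This produces an arbitrary weakly increasing word of length $t_i$ on $[M_{i-1},M_i]$, which the previous proof turns into $w_i$.

The path has $\rec(f)-1$ valleys, a last descent of length $\slack(f)$, and $\satu(f)$ returns to the axis. These numbers are $g(F)$, $h(F)$ and $p(F)$.
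\end{proof}

\subsection{Pattern triple $(100,110,201)$}

Let $e\in\I_n(100,110,201)$ and $M=\max e$. Call a value \emph{admissible} if appending it to $e$ creates none of the three patterns. All values in $[M,n]$ are admissible. List the admissible values in $[0,M]$ in increasing order, writing $\so$ (old) for those that occur in $e$ and $\sn$ (new) for the others. This gives a word $w$ ending in $\so$, and we label $e$ by $(p,w)$ with $p=\slack(e)$. Labels of this kind are used for another class in~\cite{mmz}.

\begin{lemma}\label{lem:rule}
The sequence $(0)$ has label $(1,\so)$. The one-entry extensions of a sequence with label $(p,w)$ have the following labels:
\begin{enumerate}
\item[\rm(1)] $(p+1-j,\;w\,\sn^{j-1}\so)$, once for each $1\le j\le p$;
\item[\rm(2)] $(p+1,\;w'\so)$, once for each factorization $w=w'\,\sn\,w''$;
\item[\rm(3)] $(p+1,\;\so)$, once for each letter $\so$ of $w$.
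\end{enumerate}
\end{lemma}

\begin{proof}
Append an admissible value $a$. If $a<M$, the values in $[a,M-1]$ become forbidden, through $100$ and $201$. If $a$ already occurs in $e$, the values below $a$ become forbidden, through $110$. Nothing else becomes forbidden. The three cases are $a=M+j$, a new $a<M$, and an old $a$.
\end{proof}

\begin{lemma}\label{lem:B}
There is a bijection $e\mapsto F$ from $\I_n(100,110,201)$ to $\F_n$ with
$(\rep,\satu,\slack)(e)=(g+1,h,p)(F)$.
\end{lemma}

\begin{proof}
Let $F\in\F_n$ have $p$ trees. Let $v_c,\ldots,v_1,v_0$ be the right spine of its last root $v_c$, so that $v_0$ is a leaf. We enlarge $F$ by a new last root $z$ in one of three ways.
\begin{enumerate}
\item[(1)] Choose $1\le j\le p$ and make the last $j$ roots the children of $z$. If $j<p$, the gap just to the left of these roots becomes the gap to the left of $z$. Append $\sR$ to its word.
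\item[(2)] Choose $1\le l\le c$ and a gap $(a,b)$ between children of $v_l$, with word $W$. Detach $b$ and its siblings to the right, with their subtrees, and make them the children of $z$. The gap $(a,b)$ disappears. Give the new gap $(v_c,z)$ the word $W\sR\sL^{c-l+1}$.
\item[(3)] Let $z$ be a leaf, and give the gap $(v_c,z)$ one of the $c+1$ words $\sL^l\sR\sL^{c-l}$, $0\le l\le c$.
\end{enumerate}
All other gaps keep their words.

Each operation gives a member of $\F_{n+1}$. This is immediate for (1) and (3). After (2), we have $\lambda(z)=\lambda(b)+1$ and $\rho(v_c)=\rho(a)+c-l+1$, so the new word has the right letters. The only old vertices whose subtrees change are $v_l,\ldots,v_c$. In $F$ none of them is the left member of a gap, and their left spines are unchanged because $v_l$ keeps its first child. So the other words remain valid.

We claim that each $F'\in\F_{n+1}$ arises exactly once. Let $z$ be its last root.
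\begin{itemize}
\item If $z$ is a leaf, only (3) can produce $F'$, and it is undone by deleting $z$.
\item Suppose $z$ is not a leaf, and either $z$ is the only root or the word to its left ends in $\sR$. Only (1) can produce $F'$. It is undone by deleting $z$ and that final $\sR$, if present.
\item Otherwise only (2) can produce $F'$. Let $y$ be the root before $z$, and write the word of $(y,z)$ as $W\sR\sL^k$, where $1\le k\le\rho(y)$. The vertex at distance $k-1$ from $y$ on its right spine has a last child $a$. Let $b$ be the first child of $z$. Move the children of $z$ to the right of $a$, delete $z$, and give $(a,b)$ the word $W$. This word has $\rho(y)-k=\rho(a)$ letters $\sL$ and $\lambda(z)=\lambda(b)+1$ letters $\sR$, as required, and this is the only way to undo (2).
\end{itemize}

Now let $d_l$ be the number of children of $v_l$, and label $F$ by $(p,w)$, where
\[
w=\so\;\sn^{d_1-1}\so\;\sn^{d_2-1}\so\cdots\sn^{d_c-1}\so .
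\]
The letters of $\sn^{d_l-1}$ stand for the gaps between children of $v_l$, from right to left. A single vertex has label $(1,\so)$. Operation (1) gives the label $(p+1-j,w\,\sn^{j-1}\so)$. Operation (2), at the $k$-th gap from the right, creates a root with $k$ children, the last being $v_{l-1}$. It therefore gives $(p+1,w'\so)$, where $w'$ is the part of $w$ before the letter of that gap. Operation (3) gives $(p+1,\so)$ in $c+1$ ways, and we match the word $\sL^l\sR\sL^{c-l}$ with the $(l+1)$-st letter $\so$ of $w$. This is the rule of Lemma~\ref{lem:rule}, so the two generating trees are isomorphic.

The isomorphism preserves labels, so $\slack(e)=p(F)$. Both $\rep$ and $g$ increase by one in case (3) and are otherwise unchanged. Both $\satu$ and $h$ increase by one in case (1) with $j=p$ and are otherwise unchanged. At the root, $\rep=\satu=h=1$ and $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
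Compose the bijections of Lemmas~\ref{lem:B} and~\ref{lem:A}.
\end{proof}

\begin{example}
The sequence $e=(0,0,2,1,3,2)$ is built by the operations (3), (1), (2), (1), (3). Its forest consists of three paths with $2$, $3$ and $1$ vertices. From left to right, the gaps carry the words $\sR\sR\sL\sR$ and $\sL\sR\sL$. The outline is $\sU\sD\sU^3\sD^3\sU^2\sD^2$, and $f=(0,1,0,1,4,3)$. Both triples of statistics equal $(3,2,3)$.
\end{example}

\section{Classes 3091 and 9763: Generating functions that are not D-finite}\label{sec:gf}

Put
\[
a^{(0)}_n=|\I_n(011,201)|,\qquad a^{(1)}_n=|\I_n(100,110,201)|,\qquad A_r(x)=\sum_{n\ge1}a^{(r)}_nx^n .
\]
Asinowski and Polley~\cite{ap} proved that $a_n^{(0)}=|\I_n(010,100,120,210)|$. By this and Theorem~\ref{thm:bij}, $a_n^{(r)}$ counts the sequences of Lemma~\ref{lem:block} for $r=0,1$. Britt and Beaton~\cite{bb} studied class 9763 numerically and expected that its generating function is not D-finite.

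We iterate a kernel root and exhibit infinitely many poles, in the manner of Mishna and Rechnitzer~\cite{mr}. A similar iteration, with the same substitution $x=q/(1+q)^2$, is applied to a class of quadruples in~\cite{mmz}.

\subsection{The kernel method}

For $r\in\{0,1\}$, define
\[
\mu(u)=\frac1{1-xu},\qquad \varphi(u)=1+\frac{(1-xu)^r(1-u+xu^2)}{xu},
\]
and let $u_0=u$ and $u_{k+1}=\mu(u_k)$. Set
\[
P(u)=\prod_{k\ge0}\varphi(u_k),\qquad S(u)=\sum_{k\ge1}P(u_k)\,(u_{k+1}-u_k).
\]
If $u\in1+x\mathbb{Q}[[x]]$, then $u_k=C+O(x^{k+1})$ and $\varphi(u_k)=1+O(x^k)$, so both expressions converge as formal series. The polynomial $xu\varphi(u)$ reduces to $1-u$ at $x=0$. It thus has a unique root $\xi=1+2x+\cdots$ in $\mathbb{Q}[[x]]$.

\begin{theorem}\label{thm:gf}
For $r\in\{0,1\}$, we have
\[
A_r(x)=\frac{x}{1-x}+\frac{S(1)-S(\xi)}{P(1)}.
\]
\end{theorem}

\begin{proof}
Let $B(u)=\sum_f x^{|f|}u^{\slack(f)}$ over the nonempty sequences of Lemma~\ref{lem:block}. The sequences of zeros contribute $xu\mu=\mu-1$, where $\mu=\mu(u)$. Appending a block with parameters $(j,t)$, where $1\le j\le p$, changes the slack from $p$ to $p-j+t+1$. By~\eqref{eq:weight}, summing over all such blocks replaces $u^p$ by
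\[
\sum_{j=1}^p xu\cdot u^{p-j}\mu^{j+r}=xu\mu^{r+1}\frac{u^p-\mu^p}{u-\mu}.
\]
Hence $G(u)=B(u)-(\mu-1)$ equals $xu\mu^{r+1}(B(u)-B(\mu))/(u-\mu)$. Since $\varphi(u)=1+(\mu-u)/(xu\mu^{r+1})$, this rearranges to
\[
\varphi(u)G(u)=G(u_1)+u_2-u_1 .
\]
Multiply by $P(u_1)$ and iterate. For $u\in1+x\mathbb{Q}[[x]]$ we get $P(u)G(u)=G(C)+S(u)$. Taking $u=\xi$ gives $G(C)=-S(\xi)$. Now take $u=1$, and note that $P(1)$ has constant term $2$.
\end{proof}

\subsection{Analytic continuation}

\begin{theorem}\label{thm:nd}
Neither $A_0$ nor $A_1$ is D-finite. Moreover,
\[
\lim_{n\to\infty}\bigl(a^{(0)}_n\bigr)^{1/n}=3+2\sqrt2,\qquad\lim_{n\to\infty}\bigl(a^{(1)}_n\bigr)^{1/n}=\frac{27}4 .
\]
\end{theorem}

The substitution $x=q/(1+q)^2$ maps the disc $|q|<1$ conformally onto $\mathbb{C}\setminus[1/4,\infty)$. Put
\[
u(v)=\frac{(1+q)(1-v)}{1-qv}.
\]
Then $\mu(u(v))=u(qv)$ and $u(q)=1$. Also,
\begin{equation}\label{eq:Phi}
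\Phi(v):=\varphi(u(v))=1+\frac{(1+q)^{1-r}(1-q)^2\,v\,(1-q^2v)^r}{q\,(1-v)(1-qv)^{r+1}}=:\frac{N(v)}{(1-v)(1-qv)^{r+1}},
\end{equation}
where $N$ is a polynomial in $v$ of degree $r+2$ with $N(0)=1$. For $0<|q|<1$, the functions
\[
\cP(v)=\prod_{k\ge0}\Phi(q^kv),\qquad \cS(v)=\sum_{k\ge1}\cP(q^kv)\bigl(u(q^{k+1}v)-u(q^kv)\bigr)
\]
are meromorphic in $(q,v)$, and holomorphic away from the curves $v=q^{-k}$, $k\ge0$. The series $\xi$ corresponds to the root $\alpha_*=-q+O(q^2)$ of $N$. The sums and products in Theorem~\ref{thm:gf} converge uniformly near $x=0$. So near $0$ we have
\begin{equation}\label{eq:cont}
A_r(x)=\frac{x}{1-x}+\frac{\cS(q)-\cS(\alpha(q))}{\cP(q)}
\end{equation}
with $\alpha=\alpha_*$. Here $\cP(q)$ and $\cS(q)$, the values at $v=q$, are holomorphic in $0<|q|<1$.

Under $y=u(qv)$, the roots of $N$ correspond to the roots of
\[
2xy^2-(1+x)y+1\quad(r=0),\qquad xy^3-y+1\quad(r=1).
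\]
The discriminants are $1-6x+x^2$ and $x(4-27x)$. Let $x_0=3-2\sqrt2$ and $x_1=4/27$. The root $\alpha_*$ is real and analytic on $(0,x_r)$, and a small loop around $x_r$ exchanges it with another root. The cubic is irreducible over $\mathbb{C}(x)$, and both of its finite branch points lie off $[1/4,\infty)$. Hence, for both values of $r$, loops in $0<|q|<1$ induce every permutation of the roots of $N$. Two consequences follow. No root is identically equal to some $q^{-k}$, and formula~\eqref{eq:cont} defines a meromorphic continuation of $A_r$ for \emph{every} root $\alpha$.

\begin{lemma}\label{lem:poles}
There are infinitely many points of $0<|q|<1$ at which the roots of $N$ are simple, $\cP(q)$ vanishes, and the functions $\cS(\alpha(q))$, for $\alpha$ ranging over the roots, do not all take the same finite value. At least one of these functions is finite at each such point.
\end{lemma}

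\begin{proof}
At $q=\ii$ we have $x=1/2$, so the roots are simple, and
\[
N(v)=\ii v^2-3(1+\ii)v+1\quad(r=0),\qquad N(v)=v^3-(3-2\ii)v^2-(3+2\ii)v+1\quad(r=1).
\]
In each case the product of the roots has modulus $1$, and their sum has modulus larger than the degree. So there is a root $b(q)$, holomorphic near $\ii$, whose value $b_0=b(\ii)$ satisfies $0<|b_0|<1$.

Let $m\to\infty$ through multiples of $4$. By Hurwitz's theorem, the equation $e^z=b(\ii e^{z/m})$ has solutions $z_m\to\log b_0$. The points $q_m=\ii e^{z_m/m}$ lie in the disc for large $m$, tend to $\ii$, and satisfy $b(q_m)=q_m^m$. Thus $\cP(q)$ vanishes at $q_m$, and $\cS(b)$ is finite there. It remains to compare $\cS$ at the different roots, for large $m$.

\smallskip
\textbf{The case $r=0$.} The other root is $a=1/(qb)$. The function $\varepsilon=1-q^{m+1}a$ vanishes at $q_m$, but not identically. We have
\[
\cP(q^ka)=\frac{(q^k;q)_\infty\,(q^{k+1}a^2;q)_\infty}{(q^ka;q)_\infty\,(q^{k+1}a;q)_\infty}.
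\]
The only factors that can vanish at $q_m$ are $1-q^{2m+2}a^2=\varepsilon(2-\varepsilon)$ in the numerator and $\varepsilon$ in the denominator. So $\cP(q^ka)$ has the exact order of $1/\varepsilon$ for $1\le k\le m$, and is holomorphic for $k>m$. Likewise, $u(q^ka)$ has the exact order of $1/\varepsilon$ for $k=m$, and is holomorphic otherwise. Collecting the two terms of $\cS(a)$ that contain $u(q^ma)$, we find
\[
\cS(a)=\bigl(\Phi(q^{m-1}a)-1\bigr)\,\cP(q^ma)\,u(q^ma)+O(1/\varepsilon).
\]
At $q_m$ the first factor is $\Phi(q^{-2})-1$, which is finite and nonzero by~\eqref{eq:Phi}. Hence $\cS(a)$ has a pole at $q_m$.

\smallskip
\textbf{The case $r=1$.} At $q=\ii$, the set of roots is invariant under $v\mapsto1/\bar v$. So the roots near $q=\ii$ are $a,b,c$, with values $a_0=1/\bar b_0$, $b_0$ and $c_0$ at $\ii$, where $|c_0|=1$ and $a_0b_0c_0=-1$. None of the units $\pm1,\pm\ii$ is a root. Thus the cubic is irreducible over $\mathbb{Q}(\ii)$, and $c_0^8\ne1$.

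We claim that for large $m$, none of $a$, $c$, $a/c$ is an integer power of $q$ at $q=q_m$. Suppose that one of them equals $q_m^{k}$, with $k=k(m)$, for infinitely many $m$. Comparing moduli shows that $k/m$ tends to $-1$, $0$ or $-1$, respectively. Since $q_m^{4k}=e^{4z_mk/m}$, in the limit we get $(a_0b_0)^4=1$, $c_0^4=1$ or $(a_0b_0/c_0)^4=1$. Each of these implies $c_0^8=1$, which proves the claim.

Fix such a $q=q_m$. By the claim and $b=q^m$, the function $\cS$ is holomorphic at each of $a,b,c$, and $\cP$ has a simple zero at each of them. Suppose that $\cS(a)=\cS(b)=\cS(c)=s$. The meromorphic function
\[
H(v)=\frac{\cS(v)-s}{\cP(v)}+u(qv)-1
\]
is then holomorphic at $0,a,b,c$. We have $\cS(v)-\cS(qv)=\cP(qv)(u(q^2v)-u(qv))$ and $u(qv)-1=q(1-v)/(1-q^2v)$. Together with~\eqref{eq:Phi}, these give
\begin{equation}\label{eq:H}
N(v)H(v)=(1-v)\bigl((1-qv)^2H(qv)+(1-q)^2v\bigr).
\end{equation}
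By~\eqref{eq:H}, a pole of $H$ of least modulus would be a root of $N$. So $H$ is entire. For large $|v|$, equation~\eqref{eq:H} gives
\[
|H(v)|\le(1+K/|v|)\,|H(qv)|+K/|v|
\]
with a constant $K$. Iterating this inequality shows that $H$ is bounded, hence constant. Since $N(1)\neq0$, equation~\eqref{eq:H} gives $H(1)=0$. But $H=0$ does not satisfy~\eqref{eq:H}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nd}]
At each point given by Lemma~\ref{lem:poles}, the denominator in~\eqref{eq:cont} vanishes, while for some root $\alpha$ the numerator does not. So some continuation of $A_r$ has a pole there. All continuations of a D-finite series are holomorphic outside one finite set. Hence $A_r$ is not D-finite.

For $0<x<x_r$, the root $\alpha_*$ is real and nonzero, so it stays negative. Also $\cP(q)>0$ by~\eqref{eq:Phi}. Thus~\eqref{eq:cont} is analytic along $(0,x_r)$, and by Pringsheim's theorem the radius of convergence of $A_r$ is at least $x_r$. If it were larger, $\cS(\alpha)$ would be the same function for the two roots exchanged around $x_r$. Since every permutation of the roots is induced by a loop, it would be the same for all roots, contrary to Lemma~\ref{lem:poles}. So the radius is $x_r$.

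Finally, concatenating two outlines keeps their weights~\eqref{eq:weight} and adds one more weight, which is at least $1$. Hence $a^{(r)}_{n+n'}\ge a^{(r)}_na^{(r)}_{n'}$, and the limits exist by Fekete's lemma.
\end{proof}

\section{Wilf-equivalences}\label{sec:wilf}

Theorems~\ref{thm:central} and~\ref{thm:bij} prove~\eqref{eq:cjm}. With the result of~\cite{cjm} quoted in the introduction, they give the classification of triples.

\begin{theorem}\label{thm:137}
The $286$ triples of patterns of length $3$ form exactly $137$ Wilf classes on inversion sequences.
\end{theorem}

Yan and Lin~\cite{yl} showed that $(000,201)\sim(000,210)$ and $(011,201)\sim(011,210)$. We extend these equivalences to all lengths by means of the following theorem of de Mier~\cite[Theorem~3.5]{dm}; see also Krattenthaler~\cite{kr}. A \emph{$k$-chain} in a filling of a Ferrers diagram is a set of $k$ nonzero cells, in distinct rows and columns, that is monotone and whose bounding rectangle lies in the diagram.

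\begin{theorem}[de Mier]\label{thm:dm}
Fix a Ferrers diagram and all its row and column sums. Among the fillings by nonnegative integers with these sums, as many have no increasing $k$-chain as have no decreasing $k$-chain.
\end{theorem}

The deduction below follows the standard argument of Babson and West~\cite{bw}, used for fillings in~\cite{dm} and for words by Jel\'inek and Mansour~\cite{jm}. The additional point is that it respects the bounds $e_i<i$. We write $\tau+k$ for the word $\tau$ with every letter raised by $k$.

\begin{theorem}\label{thm:long}
Let $\tau$ be a nonempty pattern and $k\ge1$. Put
\[
\sigma=(\tau+k)\,0\,1\cdots(k-1),\qquad \sigma'=(\tau+k)\,(k-1)\cdots1\,0 .
\]
There is a bijection $\I_n(\sigma)\to\I_n(\sigma')$ that preserves the multiset of entries. Consequently $\sigma\sim\sigma'$, and
\[
(0^m,\sigma)\sim(0^m,\sigma'),\qquad(01^m,\sigma)\sim(01^m,\sigma')\qquad\text{for all }m\ge1.
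\]
The same holds with $0(\sigma+1)$ and $0(\sigma'+1)$ in place of $\sigma$ and $\sigma'$.
\end{theorem}

\begin{proof}
Draw $e\in\I_n$ by putting a $1$ in each cell $(i,e_i)$. Let $T(e)$ be the set of cells $(i,v)$, with $i\le n$ and $v\ge0$, for which $e_1\cdots e_{i-1}$ has an occurrence of $\tau$ with all values larger than $v$. Call such an occurrence a \emph{witness} for $(i,v)$. The set $T(e)$ is closed under moving right and down, so it is a Ferrers diagram. Since $\tau$ is nonempty, every cell $(i,v)$ of $T(e)$ has $v<i$. The sequence $e$ contains $\sigma$ (respectively $\sigma'$) exactly when its filling of $T(e)$ has an increasing (respectively decreasing) $k$-chain.

A witness that ends as early as possible uses no entry lying in $T(e)$. Indeed, a witness for the cell of that entry would be a witness for $(i,v)$ that ends earlier.

Now replace the filling of $T(e)$ by any other with the same row and column sums. The result $e'$ is an inversion sequence with the same multiset of entries. The earliest witnesses of $e$ survive, so $T(e)\subseteq T(e')$. The earliest witnesses of $e'$ lie outside $T(e')$, hence outside $T(e)$, so they belong to $e$. Thus $T(e')=T(e)$.

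So $\I_n$ splits into classes, each consisting of all fillings of one diagram with prescribed sums. Applying Theorem~\ref{thm:dm} to each class gives the bijection. Avoidance of $0^m$ or of $01^m$ depends only on the multiset of entries, because $e_1=0$.

Finally, $e$ contains $0(\sigma+1)$ exactly when its positive entries contain $\sigma$. The same proof then applies with $T(e)$ restricted to the rows $v\ge1$.
\end{proof}

The case $\tau=0$, $k=2$ contains the two equivalences of Yan and Lin. The case $\tau=0$, $k=3$ gives $3012\sim3210$, and the case $\tau=10$, $k=2$ gives $3201\sim3210$. This proves the conjecture of Hong and Li. They established all the other equivalences listed below, and showed by computation that there can be no more~\cite{hl}.

\begin{corollary}\label{cor:64}
The $75$ patterns of length $4$ form exactly $64$ Wilf classes on inversion sequences. The classes with more than one member are
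\begin{gather*}
\{1011,1101,1110\},\quad\{2011,2101,2110\},\quad\{3012,3201,3210\},\\
\{0212,0221\},\quad\{0312,0321\},\quad\{1012,1102\},\quad\{2201,2210\},\quad\{2301,2310\}.
\end{gather*}
\end{corollary}

\section{Concluding remarks}

The numbers of Wilf classes of sets of one, two, three and four patterns of length $3$ are now all known: they are $11$, $48$, $137$ and $212$. In Theorem~\ref{thm:137} and Corollary~\ref{cor:64}, the equivalences not proved here, and the fact that the classes are distinct, come from~\cite{cjm} and~\cite{hl}. We have not classified the equivalences between sets of different sizes.

Two questions arise from the proofs. The equivalence $(100,101,110,201)\sim(101,110,120,210)$ is proved in~\cite{mmz} by a $q$-series identity. Can a variant of decorated forests give a bijection? And which of the other pairs in~\cite[Table~2]{yl} have generating functions that are not D-finite?

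\end{document}
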